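\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Cov}{Cov}

\title{Embedding random 2-complexes in 3-space\\ \Large An Erd\H{o}s--R\'enyi-type threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Linial--Meshulam random 2-complex embeds in 3-space: we find the sharp
threshold, the limit law in the critical window and the hitting time. We also find the threshold
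throughout the multiparameter model, which answers a question of Newman for 3-space.
\end{abstract}

\section{Introduction}

In 1960, Erd\H{o}s and R\'enyi \cite{ER} located the point at which a random graph stops being
planar. The graph $G(n,c/n)$ is planar with high probability\footnote{That is, with probability
tending to one as $n\to\infty$. We abbreviate this by \emph{whp}.} if $c<1$, and non-planar with
high probability if $c>1$. Complete proofs were given by \L uczak, Pittel and Wierman \cite{LPW},
who showed that the change takes place where $c-1$ has order $n^{-1/3}$. Here we prove the
corresponding theorem one dimension higher.

\vspace{.3cm}

The \emph{Linial--Meshulam complex} $Y(n,p)$ \cite{LM} is obtained from the complete graph on $n$
vertices by filling in each triangle independently with probability $p$. It always embeds in
$\Rbb^5$, and for $n\geq 5$ it never embeds in the plane. This leaves two dimensions to be studied.
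Wagner \cite{Wagner} proved that the threshold for embeddability in $\Rbb^4$ has order $1/n$; see
also Kahle's survey \cite{Kahle}. Newman \cite{Newman} treated linear embeddings in
even-dimensional spaces, which already fail at much smaller densities. He asked for the thresholds
for piecewise linear embeddability in the whole multiparameter model, which is defined below.

In dimension three there is an easy upper bound. The \emph{link graph} $L(v)$ at a vertex $v$ has
the neighbours of $v$ as its vertices, and it has an edge $ab$ for every triangle $vab$ of the
complex. An embeddable complex has planar link graphs, and the link graphs of $Y(n,p)$ are
distributed as $G(n-1,p)$. So $Y(n,c/n)$ whp does not embed if $c>1$. We are not aware of an
earlier matching lower bound. One cannot expect it for free: deciding embeddability in 3-space is
NP-hard \cite{MRST}, and there are obstructions that no single link graph sees.

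\begin{eg}[Carmesin \cite{C1}]
Take the boundary of an octahedron and attach a disc along each of its three equators. The
resulting complex does not embed in 3-space, although its link graphs are planar.
\end{eg}

Carmesin \cite{C1,C2} explained such examples by means of \emph{planar rotation systems}. It is not
enough to embed each link graph in a sphere: the embeddings at the two ends of an edge must also
agree on the cyclic order of the triangles around that edge. He proved that for simply connected
complexes this is the only further condition. Our approach is based on this idea. His theorems do
not apply directly, as our complexes are far from simply connected. Instead we show that in a
random complex the two ends of an edge never both care about its cyclic order, and we use
collapsibility in place of simple connectivity. Our main theorem is this.

\begin{thm}\label{main}
Let $\lambda>0$ be fixed and let $p=(1-\lambda n^{-2/9})/n$. Then
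\[
 \Pbb\big(Y(n,p)\text{ embeds in }\Rbb^3\big)\longrightarrow
 \exp\Big(-\frac{1}{72\lambda^{9}}\Big).
\]
\end{thm}

By monotonicity, $1/n$ is therefore a sharp threshold. Unlike for graphs, the critical window lies
entirely below $1/n$, and its relative width is $n^{-2/9}$.

We can also name the exact moment at which embeddability is lost. Give the triangles independent
labels, uniform in $[0,1]$, and let $Y(n,p)$ consist of the complete graph and the triangles with
label at most $p$. We refer to this coupling as the \emph{process}.

\begin{thm}\label{hitting}
Whp the process has the following property. For every $p\in[0,1]$, the complex $Y(n,p)$ embeds in
$\Rbb^3$ if and only if all its link graphs are planar.
\end{thm}

In the \emph{multiparameter model} of Costa and Farber \cite{CF} one starts with $n$ vertices and
includes each edge with probability $q$. Then one includes each triangle whose boundary is present
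with probability $p$, and one continues in this way in higher dimensions. All choices are
independent. We write $X(n,q,p)$ for the resulting complex, since the probabilities in dimensions
three and higher will play no role.

\begin{thm}\label{multi}
Let $q=q(n)$ and $p=p(n)$ be arbitrary, and put $c=nq^2p$.
\begin{enumerate}
\item If $\limsup c<1$, then $X(n,q,p)$ has a piecewise linear embedding in $\Rbb^3$ with
probability $1-O(c^2p)$.
\item If $\liminf c>1$, then whp $X(n,q,p)$ embeds in no 3-manifold.
\end{enumerate}
\end{thm}

So the threshold is always at $nq^2p=\Theta(1)$, and it is sharp at $nq^2p=1$ whenever $p\to0$.
This answers Newman's question for 3-space.

\begin{eg}\label{clique}
The clique complex of $G(n,q)$ is the case in which all other probabilities equal one. By
Theorem~\ref{multi} its threshold is $q=n^{-1/2}$. It was known that well below this density the
clique complex collapses to a graph \cite{CFH}. That alone does not give an embedding, as the cone
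over $K_5$ shows.
\end{eg}

{\bf Plan of the paper.}
Section~\ref{s_rot} contains a deterministic criterion for embeddability. In
Section~\ref{s_cluster} we apply it to complexes with sparse `clusters' and deduce
Theorem~\ref{multi}. Close to the threshold the clusters of $Y(n,p)$ are no longer sparse enough.
After two counting lemmas in Section~\ref{s_count}, we verify the criterion for that range in
Section~\ref{s_tame}. Theorems~\ref{main} and~\ref{hitting} are proved in Section~\ref{s_window}.

\vspace{.3cm}

All complexes are finite and simplicial, and a \emph{face} is a 2-dimensional simplex. The
\emph{core} of a graph is its largest subgraph of minimum degree at least two, and a \emph{branch
vertex} is a vertex of degree at least three in the core. A face $vab$ is \emph{essential at $v$}
if $ab$ is an edge of the core of $L(v)$. For a subgraph $B$ of $L(v)$, the \emph{cone} $v*B$ is
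the set of faces $vab$ with $ab\in E(B)$. A non-empty set of faces is \emph{closed} if each of its
edges lies in at least two of its faces. Note that a face of a closed set is essential at all three
of its vertices.

\section{Rotation systems}\label{s_rot}

The purpose of this section is to prove Lemma~\ref{criterion}, from which all our embeddings are
obtained. We begin with the necessary condition mentioned in the Introduction.

\begin{obs}\label{necessary}
If a complex embeds in a 3-manifold, then its link graphs are planar.
\end{obs}

\begin{proof}
By a theorem of Bing \cite{Bing}, a 2-complex that embeds topologically in a 3-manifold also embeds
piecewise linearly. A small sphere around a vertex $v$ then meets the 2-skeleton in a copy of
$L(v)$.
\end{proof}

A \emph{cell} of a complex $X$ is a set of four vertices any three of which span a face. It may or
may not be a simplex of $X$. Cells need some care, as their boundaries separate 3-space.

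Suppose that we have chosen a vertex in every cell, its \emph{apex}. The opposite face is the
\emph{base} of the cell. The choice is \emph{proper} if no base is a face of a second cell. Given a
proper choice, let $X'$ be the 2-skeleton of $X$ with all bases removed, and denote its link graphs
by $L'(v)$. A cell with apex $v$ and base $abc$ gives rise to the 3-cycle $abc$ in $L'(v)$. We call
these cycles \emph{marked}. A vertex of $L'(v)$ is \emph{pinned} if it is a branch vertex of
$L'(v)$ or lies on a marked cycle.

\begin{lem}\label{criterion}
Let $X$ be a complex with a proper choice of apexes such that
\begin{enumerate}
\item[(a)] every $L'(v)$ has an embedding in the 2-sphere in which each marked cycle bounds a disc
whose interior avoids $L'(v)$;
\item[(b)] there is no edge $vw$ such that $w$ is pinned in $L'(v)$ and $v$ is pinned in $L'(w)$;
\item[(c)] $X'$ has no closed set of faces.
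\end{enumerate}
Then $X$ has a piecewise linear embedding in $\Rbb^3$.
\end{lem}

Given a 2-complex, suppose that each link graph is embedded in an oriented 2-sphere. The faces
containing an edge $vw$ then receive two cyclic orders, one at the vertex $w$ of $L(v)$ and one at
the vertex $v$ of $L(w)$. The embeddings are \emph{compatible} if for every edge these orders are
reverse to each other. In that case the cyclic orders form a \emph{planar rotation system} in the
sense of \cite{C1}. The next lemma is well known \cite{Neuwirth,C2}. We recall the construction
because we use its local form.

\begin{lem}\label{thicken}
A 2-complex with compatible embeddings of its link graphs has a piecewise linear embedding in the
interior of an oriented 3-manifold, such that near each vertex it is the cone over the given
embedding of the link graph.
\end{lem}

\begin{proof}
For each vertex $v$ take an oriented 3-ball with $L(v)$ embedded in its boundary, and place the
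cone over $L(v)$ inside. For each edge $vw$ attach a 1-handle $D^2\times[0,1]$ to the balls of $v$
and $w$, at small discs around the vertices $w$ and $v$ of their link graphs, so that the
orientations extend. By compatibility we can do this in such a way that, for every face containing
$vw$, the two corresponding ends of link edges are joined by a strip of the form
$\text{radius}\times[0,1]$.

We obtain an oriented 3-manifold that contains a neighbourhood of the 1-skeleton of the complex.
This neighbourhood meets the boundary in disjoint closed curves, one for each face. As the boundary
is orientable, the curves are two-sided. Attach a 2-handle along each curve; its core disc
completes the face.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{criterion}]
Fix embeddings as in (a), together with one such disc for each marked cycle. We call these the
\emph{marked discs}.

\begin{sublem}
The embeddings can be made compatible without changing the marked discs or drawing anything in
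their interiors.
\end{sublem}

\begin{proof}
By (b) we can choose a cyclic order of the faces around each edge of $X'$ that agrees with the
given embedding at its pinned end, if there is one. This prescribes a cyclic order at every vertex
of every $L'(v)$, and at pinned vertices it is the old one.

Keep the drawing of the core of $L'(v)$. An unpinned vertex of the core has degree two in the core,
so the drawing of the core obeys the prescribed orders. The rest of $L'(v)$ consists of trees that
meet the core in at most one vertex, and these can be redrawn with any prescribed orders. At a
pinned vertex the trees leave in the same corners as before, and an unpinned vertex does not lie on
a marked disc. So the redrawn trees can be kept out of the interiors of the marked discs.
\end{proof}

Hence Lemma~\ref{thicken} embeds $X'$ in an oriented 3-manifold. By (c), every non-empty set of
faces of $X'$ has an edge that lies in just one of its faces. So $X'$ collapses to a graph. A
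regular neighbourhood $N$ of $X'$ is then also a regular neighbourhood of that graph
\cite[Chapter 3]{RS}. Thus $N$ is a disjoint union of orientable handlebodies, and so it embeds
piecewise linearly in $\Rbb^3$.

It remains to put back the cells. Let $T$ be a cell with apex $v$, and let $D_T$ be the disc formed
by its three faces at $v$. The marked disc of $T$ selects one side of $D_T$. No part of $X'$
approaches the interior of $D_T$ from this side: at $v$ and along the three inner edges this is
because the marked disc is empty, and elsewhere it is clear. So inside $N$ we can push the interior
of $D_T$ slightly to this side, keeping its boundary fixed. This sweeps out a 3-ball that meets
$X'$ exactly in $D_T$. We identify this ball with the solid tetrahedron on $T$.

No side of a face is selected by two cells. Indeed, two cells with the same apex have different
marked discs. If two cells with different apexes $v$ and $w$ had a common face, then by properness
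this face would contain $v$ and $w$, and the edge $vw$ would violate (b). So if the balls are thin
enough, they meet one another only in $X'$.

Finally, $X$ has no 4-simplex, since each face of a 4-simplex lies in two cells and the choice of
apexes is proper. So we have embedded a complex that contains $X$.
\end{proof}

\section{Clusters}\label{s_cluster}

In this section we prove Theorem~\ref{multi}.

A set of faces is \emph{strongly connected} if any two of its faces are joined by a sequence of its
faces in which consecutive ones share an edge. A \emph{cluster} is a maximal strongly connected set
of faces each of which is essential at some vertex. So distinct clusters have no common edge. For a
set $Z$ of faces, let $G(Z)$ be the graph formed by their vertices and edges. For a graph $G$ put
\[
 \nu(G)=|E(G)|-2|V(G)|+3,
\]
and abbreviate $\nu(G(Z))$ by $\nu(Z)$.

\begin{lem}\label{sparse}
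If $\nu(Z)\leq 2$ for every cluster $Z$ of a complex $X$, then $X$ has a piecewise linear embedding
in $\Rbb^3$.
\end{lem}

We need some preparation. Let $G$ be a subgraph of the 1-skeleton and let $t$ be a face with an
edge in $G$. Adding the vertices and edges of $t$ to $G$ is a \emph{step}. The step is \emph{free}
if it adds a vertex. Then it adds two edges and does not change $\nu$. Otherwise it has \emph{type
$i$}, where $i\in\{0,1,2\}$ is the number of edges it adds, and it increases $\nu$ by $i$.

Let $Z$ be strongly connected and let $G$ be a proper subgraph of $G(Z)$ with at least one edge.
Then some face of $Z$ has both an edge in $G$ and an edge outside $G$. So $G(Z)$ can be reached
from $G$ by steps, and in particular $\nu(G)\leq\nu(Z)$.

If $B$ is a component of the core of $L(v)$, then $v*B$ lies in a single cluster, and $\nu(v*B)$ is
the cyclomatic number $|E(B)|-|V(B)|+1$. Every cluster is a union of such cones. Hence its graph has
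minimum degree at least three.

\begin{obs}\label{full}
If $Z$ is a cluster and $Z_0\se Z$ is non-empty with $\nu(Z_0)=\nu(Z)$, then $G(Z_0)=G(Z)$.
\end{obs}

\begin{proof}
Otherwise $G(Z)$ arises from $G(Z_0)$ by free steps only, and the last of these leaves a vertex of
degree two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sparse}]
Suppose that $X$ contains the boundary of a triangular bipyramid but not its equatorial triangle
$abc$. Then we add the face $abc$. The vertices $b$ and $c$ already lie on a cycle of $L(a)$, so
the core of $L(a)$ gains only the edge $bc$, and likewise at $b$ and $c$. Thus the graphs of the
clusters do not change. Repeating this, we may assume that all such equatorial triangles are faces.

The four faces of a cell lie in one cluster. We choose the apexes for each cluster $Z$ separately.

{\bf Case 1:} $Z$ contains a cone $v*B$, where $B$ is a component of the core of $L(v)$ that is not
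a cycle. Then $B$ has cyclomatic number exactly two, and $G(Z)=G(v*B)$ by Observation~\ref{full}.
So every face of $Z$ outside $v*B$ is a 3-cycle of $B$ and forms a cell with $v$. Every cell of $Z$
contains $v$, because $B$ contains no $K_4$. We make $v$ the apex of all these cells. This is
proper, and the faces of $Z$ that remain in $X'$ are those of $v*B$.

The cone $v*B$ contains no closed set. In this cone the link graph at every vertex other than $v$
is a star. So an edge of $G(Z)$ can be pinned only in $L'(v)$.

{\bf Case 2:} all components of cores whose cones lie in $Z$ are cycles. Two cells with a common
edge $vw$ would give two cycles through $w$ in $L(v)$. So the cells of $Z$ are edge-disjoint, and
any choice of apexes is proper. There are no branch vertices among the edges of $G(Z)$. So an edge
of $G(Z)$ pinned at both ends would lie in two cells, which is impossible.

\begin{sublem}
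In Case 2, no closed set of faces of $X'$ is contained in $Z$.
\end{sublem}

\begin{proof}
Otherwise there is a strongly connected such set $K$. Its link graphs lie in the cores, so they are
disjoint unions of cycles. Splitting each vertex according to these cycles gives a connected closed
surface. Let $k$ be the number of vertices of $K$. By Euler's formula $K$ has at least $3k-6$ edges,
with equality only if $K$ itself is a sphere. As $\nu(K)\leq2$, it has at most $2k-1$ edges. So $K$
is the boundary of a cell or of a triangular bipyramid. The former is impossible because the bases
have been removed. In the latter case the equatorial triangle is a face of $X$, and so $Z$ falls
under Case 1.
\end{proof}

We now check the conditions of Lemma~\ref{criterion}. An edge that is pinned at some end belongs to
the graph of a cluster, and a strongly connected closed set lies in a cluster. So (b) and (c) have
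been shown above. Every component of every $L'(v)$ has cyclomatic number at most two and hence is
planar. If it contains a 3-cycle, then it is even outerplanar, and in an outerplane drawing each
3-cycle bounds an empty disc. Drawing the components side by side gives (a).
\end{proof}

\begin{lem}\label{cluster_prob}
Let $c=nq^2p\leq c_0$ for a constant $c_0<1$. The probability that $X(n,q,p)$ has a cluster $Z$
with $\nu(Z)\geq3$ is $O(c^2p)$.
\end{lem}

\begin{proof}
Let $Z$ be such a cluster. Starting with a single edge of $G(Z)$, we grow a graph by steps that use
distinct faces of $Z$.

Suppose that a step uses a face $t$ that is essential at $h$, and that it adds an edge $hy$. The
vertex $y$ has a second neighbour $z$ in the core of $L(h)$. The face $hyz$ lies in $Z$ and is
essential at $h$. It has not been used before, because $hy$ is new. We call it a \emph{successor}
of $t$. A step that adds two edges always adds one at $h$, so it has a successor. After a free step
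the successor adds at least one edge, as the new vertex has degree two so far.

A \emph{fan} is a sequence of steps obtained by taking a first face, fixing a vertex $h$ at which
it is essential, and passing to successors up to and including the first step that is not free. If
the first face adds an edge, then the fan ends with a step of type 1 or 2.

We perform three fans. The first starts with a face on the initial edge. It ends with type 1,
because every other vertex is adjacent to $h$ at that time. Now $\nu=1<\nu(Z)$, so we can start a
second fan with a face that adds an edge. If this fan ends with type 1, then $\nu=2<\nu(Z)$, and we
start a third fan with a face that adds an edge. If it ends with type 2, we start the third fan with
a successor of its last face. In either case the last steps of the three fans add at least three
edges in total.

Let $k$ be the total number of free steps. We have found $k+3$ faces and at least $2k+4$ edges of
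$X(n,q,p)$. To describe them, it suffices to give the initial edge, the $k$ new vertices and, for
each fan, the following: its length, the old edge on which its first face sits, the position of $h$
in that face, the edge at $h$ along which the fan continues, and the old vertex used by its last
step. So there are $O\big((k+2)^8n^{k+2}\big)$ possibilities. The probability in question is
therefore at most a constant times
\[
 \sum_{k\geq0}(k+2)^8\,n^{k+2}q^{2k+4}p^{k+3}=c^2p\sum_{k\geq0}(k+2)^8c^k=O(c^2p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi}]
The first part follows from Lemmas~\ref{sparse} and~\ref{cluster_prob}. In the second part we have
$nq\geq\sqrt n$ for large $n$. So whp a fixed vertex has $m=(1+o(1))nq$ neighbours. Given these,
its link graph is distributed as $G(m,qp)$, and $mqp$ exceeds a constant greater than one. Such a
graph is whp non-planar \cite{LPW}. Now apply Observation~\ref{necessary}.
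\end{proof}

\section{Counting cones}\label{s_count}

This short section provides two estimates for $Y(n,p)$. From now on we write $p=(1-\eps)/n$, and we
assume that $0<\eps\leq1/2$ and that $n$ is large.

The \emph{weight} of a family $\Hcal$ of sets of triangles is $w(\Hcal)=\sum_{H\in\Hcal}p^{|H|}$.
It is the expected number of members of $\Hcal$ that are present in $Y(n,p)$. We identify a
potential subgraph $B$ of $L(v)$ with its cone $v*B$.

\begin{lem}\label{subdiv}
Let $K$ be a graph with $b$ edges, in which loops and parallel edges are allowed. Place all but $a$
of its vertices at prescribed vertices of $L(v)$. The family of subdivisions of $K$ that respect
this placement has weight at most $n^a(\eps n)^{-b}$.
\end{lem}

\begin{proof}
There are at most $n^a$ ways to place the other vertices. Each edge of $K$ contributes a factor of
at most $\sum_{k\geq0}n^kp^{k+1}=p/\eps\leq1/(\eps n)$.
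\end{proof}

A \emph{lollipop at $x$} is a cycle together with a possibly trivial path from $x$ to it. By
Lemma~\ref{subdiv}, the lollipops at a given vertex have weight at most $2/(\eps^2n)$.

Different link graphs are not independent, as they share faces. The next lemma says that this costs
only a constant factor. Let $R$ be a set of at most three vertices and let $\Ecal$ be a set of pairs
in $R$. A triangle is \emph{shared} if it consists of a pair from $\Ecal$ and a vertex outside $R$.
This vertex is its \emph{tip}.

\begin{lem}\label{relabel}
Let $\Hcal$ be a family of sets of triangles that is invariant under all permutations of the
vertices outside $R$. Assume that each member has at most four shared triangles, and that these have
distinct tips. Let $F$ be a set of triangles that has at most four shared triangles and meets the
members of $\Hcal$ only in shared triangles. Then
\[
 \sum_{H\in\Hcal}p^{|H\sm F|}\leq17^4\,w(\Hcal).
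\]
\end{lem}

\begin{proof}
Let $\pi$ be a uniformly random permutation of the vertices outside $R$. By invariance, the
left-hand side equals $\sum_Hp^{|H|}\,\mathbb{E}\,p^{-|\pi H\cap F|}$. Fix $H$, and let $J$ be a
set of shared triangles of $H$. Their tips are distinct, so
$\Pbb(\pi J\se F)\leq(4/(n-6))^{|J|}\leq(8/n)^{|J|}$. As $np\geq1/2$, we get
\[
 \mathbb{E}\,p^{-|\pi H\cap F|}\leq\sum_Jp^{-|J|}\,\Pbb(\pi J\se F)\leq\sum_J16^{|J|}\leq17^4.
 \qedhere
\]
\end{proof}

\section{Tame complexes}\label{s_tame}

Our goal in this section is the following theorem. It says that non-planar link graphs are the only
obstructions throughout the range in which the link graphs are subcritical.

\begin{thm}\label{subcritical}
If $(1-np)\,n^{1/3}\to\infty$, then whp every subcomplex of $Y(n,p)$ with planar link graphs has a
piecewise linear embedding in $\Rbb^3$.
\end{thm}

A 2-complex is \emph{tame} if it satisfies the following.
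\begin{enumerate}
\item[(T1)] There is no edge $vw$ such that $w$ is a branch vertex of $L(v)$ and $v$ is a branch
vertex of $L(w)$.
\item[(T2)] Every face that is essential at all three of its vertices is a face of a cell.
\item[(T3)] For every cell $vabc$, the cycle $abc$ is the only cycle in its component of $L(v)$.
\end{enumerate}

\begin{lem}\label{tame_embeds}
Let $X$ be a subcomplex of a tame 2-complex $Y$. If the link graphs of $X$ are planar, then $X$ has
a piecewise linear embedding in $\Rbb^3$.
\end{lem}

\begin{proof}
By (T3) the cells of $Y$ are edge-disjoint. So any choice of apexes for the cells of $X$ is proper.
We check the conditions of Lemma~\ref{criterion}.

The link graphs are planar, and a marked cycle is the only cycle in its component. This gives (a).

Suppose that $w$ lies on a marked cycle of $L'(v)$, coming from a cell $T$. By (T3), applied to $T$
at $w$, the vertex $v$ is not a branch vertex of $L'(w)$. It does not lie on a marked cycle of
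$L'(w)$ either, since $T$ is the only cell containing $vw$ and its apex is $v$. Together with (T1)
this gives (b).

Let $K$ be a closed set of faces of $X'$. By (T2), each face of $K$ lies in a cell of $Y$. As these
cells are edge-disjoint and $K$ is closed, $K$ contains all four faces of some cell. This is a cell
of $X$, so its base is not in $X'$. This contradiction gives (c).
\end{proof}

\begin{lem}\label{is_tame}
If $\eps^3n\geq1$, then $Y(n,p)$ is tame with probability $1-O\big(1/(\eps^3n)\big)$.
\end{lem}

\begin{proof}
We treat the three conditions in turn.

\begin{sublem}
(T1) fails with probability $O\big(1/(\eps^3n)^2\big)$.
\end{sublem}

\begin{proof}
Let $w$ be a branch vertex of $L(v)$. Walk from $w$ inside the core, without turning back, until
you reach a vertex visited before. Repeat this from $w$ along an unused edge of the core, until at
least three edges at $w$ have been used. This takes $j\in\{2,3\}$ walks, and $w$ has degree at most
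four in their union.

The union is a subdivision of a graph whose vertices are $w$ and the other ends of the walks. If
there are $a$ vertices besides $w$, then this graph has $a+j$ edges. We have $a\leq3$ if $j=3$. If
$j=2$, then one of the walks ends at $w$, and so $a\leq1$. By Lemma~\ref{subdiv}, the family of all
such unions has weight $O(\eps^{-3}n^{-2}+\eps^{-6}n^{-3})=O(\eps^{-3}n^{-2})$.

The same holds with $v$ and $w$ exchanged. Apply Lemma~\ref{relabel} with $R=\{v,w\}$ and
$\Ecal=\{vw\}$, letting $F$ range over one of the two families. It shows that the edge $vw$ violates
(T1) with probability $O(\eps^{-6}n^{-4})$. Now sum over the fewer than $n^2$ edges.
\end{proof}

\begin{sublem}
(T2) fails with probability $O\big(1/(\eps^3n)\big)$.
\end{sublem}

\begin{proof}
Condition on the presence of a face $t=uvw$. If $t$ is essential at $u$, then $L(u)-vw$ contains a
path from $v$ to $w$, or it contains disjoint lollipops at $v$ and at $w$. We call such a subgraph a
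\emph{witness at $u$}. The witnesses at $u$ have weight
\[
 O\big((\eps n)^{-1}+(\eps^2n)^{-2}\big)=O\big((\eps n)^{-1}\big).
\]
Each of $v$ and $w$ has degree at most two in a witness. They have no common neighbour in it unless
it is a path of length two, in which case we call it \emph{short}.

Suppose that $t$ lies in no cell and has witnesses $H_u$, $H_v$ and $H_w$. If all three are short,
then their middle vertices are distinct, because a common middle vertex of two of them would form a
cell with $t$. So this case has probability at most $n^3p^6\leq n^{-3}$.

Otherwise we may assume by symmetry that $H_w$ is not short. Let $R=\{u,v,w\}$. We sum
$p^{|H_u\cup H_v\cup H_w|}$ first over $H_w$, using Lemma~\ref{relabel} with $\Ecal=\{uw,vw\}$ and
$F=H_u\cup H_v$. Then we sum over $H_v$, using it with $\Ecal=\{uv\}$ and $F=H_u$. Finally we sum
over $H_u$. The result is $O\big((\eps n)^{-3}\big)$.

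The expected number of faces is less than $n^2$, and the claim follows.
\end{proof}

\begin{sublem}
(T3) fails with probability $O\big(1/(\eps^2n)\big)$.
\end{sublem}

\begin{proof}
The expected number of cells is at most $n^4p^4\leq1$. Condition on a cell $vabc$. If the component
of $abc$ in $L(v)$ has a second cycle, then it contains a path between two of $a$, $b$ and $c$, or
a lollipop at one of them, that uses no edge of the cycle $abc$. These subgraphs have weight
$O\big(1/(\eps^2n)\big)$.
\end{proof}

The three sublemmas together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subcritical}]
The conclusion is inherited by subcomplexes. So we may increase $p$ and assume that $\eps\leq1/2$.
Now combine Lemmas~\ref{tame_embeds} and~\ref{is_tame}.
\end{proof}

\section{The critical window}\label{s_window}

It remains to find out when the first non-planar link graph appears. Throughout this section
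$\lambda>0$ is fixed and $\eps=\lambda n^{-2/9}$, unless we say otherwise.

\begin{lem}\label{poisson}
The probability that all link graphs of $Y(n,p)$ are planar tends to $\exp(-1/(72\lambda^9))$.
\end{lem}

Let $A_v$ be the event that $L(v)$ is non-planar, and let $\rho=\Pbb(A_v)$. By Kuratowski's theorem,
$A_v$ holds if and only if $L(v)$ contains a subdivision of $K_5$ or $K_{3,3}$. We estimate $\rho$
first and the correlations second.

\begin{lem}\label{single}
We have $\rho=(1+o(1))/(72\lambda^9n)$.
\end{lem}

\begin{proof}
By Lemma~\ref{subdiv}, the subdivisions of $K_5$ have weight at most $n^5(\eps n)^{-10}=o(1/n)$.
The graph $K_{3,3}$ has $72$ automorphisms, so the count in the proof of that lemma includes each of
its subdivisions $72$ times. Hence these have weight at most
$n^6(\eps n)^{-9}/72=1/(72\lambda^9n)$. This proves the upper bound.

For the lower bound, let $\Hcal$ consist of those subdivisions of $K_{3,3}$ in which each of the
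nine paths has at most $\ell=\lfloor\eps^{-1}\log n\rfloor$ inner vertices. They have at most
$h=6+9\ell=o(\sqrt n)$ vertices. For $k\leq h$ there are $(1+o(1))n^k$ sequences of $k$ distinct
vertices of $L(v)$, uniformly in $k$. Therefore
\[
 w(\Hcal)=(1+o(1))\,\frac{n^6p^9}{72}\Big(\sum_{k=0}^{\ell}(1-\eps)^k\Big)^9
 =\frac{1+o(1)}{72\lambda^9n}.
\]
Condition on the presence of some $H\in\Hcal$. The probability that $L(v)$ contains a subdivision
of $K_{3,3}$ that is edge-disjoint from $H$ is $O(1/n)$. Any other subdivision $H'\neq H$ shares an
edge with $H$, is not contained in $H$ and is 2-connected. So it contains a path that joins two
vertices of $H$ and uses no edge of $H$. Such a path exists with probability at most
$h^2/(\eps n)=O(n^{-1/3}\log^2n)$.

Thus with conditional probability $1-o(1)$, uniformly in $H$, the graph $H$ is the only subdivision
of $K_{3,3}$ in $L(v)$. For different $H$ these events are disjoint. Hence
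$\rho\geq(1-o(1))w(\Hcal)$.
\end{proof}

\begin{lem}\label{pairs}
For $u\neq v$ we have $\Pbb(A_u\cap A_v)\leq\rho^2+o(n^{-2})$.
\end{lem}

\begin{proof}
Let $B_u$ be the event that $L(u)-v$ is non-planar. Let $C_u$ be the event that $L(u)$ has a
subdivision of $K_5$ or $K_{3,3}$ containing $v$. Define $B_v$ and $C_v$ symmetrically. Then
\[
 A_u\cap A_v\se(B_u\cap A_v)\cup(C_u\cap B_v)\cup(C_u\cap C_v).
\]
The event $B_u$ is independent of $L(v)$, and $B_v$ is independent of $L(u)$. Both have probability
at most $\rho$.

The subdivisions that witness $C_u$ have weight $O(n^6(\eps n)^{-10})=O(n^{-16/9})$ by
Lemma~\ref{subdiv}; the main term comes from $K_{3,3}$ with $v$ subdividing an edge. In each of them
$v$ has degree at most four. So Lemma~\ref{relabel} gives $\Pbb(C_u\cap C_v)=O(n^{-32/9})$.
Altogether,
\[
 \Pbb(A_u\cap A_v)\leq\rho^2+O(\rho\,n^{-16/9})+O(n^{-32/9})=\rho^2+o(n^{-2}).\qedhere
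\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{poisson}]
We use a standard argument for associated random variables, compare \cite{CMNewman}. Number the
vertices from $1$ to $n$. Let $I_k$ be the indicator of $A_k$, and let $U_k$ be the indicator of
$A_1\cup\dots\cup A_{k-1}$. The variables $I_k$, $U_k$ and $I_1+\dots+I_{k-1}-U_k$ are increasing
functions of the set of faces. By Harris' inequality \cite{Harris}, any two such functions have
non-negative covariance. Hence
\[
 0\leq\Cov(U_k,I_k)\leq\sum_{i<k}\Cov(I_i,I_k).
\]
Moreover, $\Pbb(U_{k+1}=0)=(1-\rho)\,\Pbb(U_k=0)+\Cov(U_k,I_k)$. By induction,
\[
 0\leq\Pbb(U_{n+1}=0)-(1-\rho)^n\leq\sum_{i<k}\Cov(I_i,I_k),
\]
where the sum now ranges over all pairs. It tends to zero by Lemma~\ref{pairs}. By
Lemma~\ref{single}, $(1-\rho)^n$ tends to $\exp(-1/(72\lambda^9))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\eps n^{1/3}\to\infty$. By Theorem~\ref{subcritical} and Observation~\ref{necessary}, whp
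$Y(n,p)$ embeds in $\Rbb^3$ if and only if its link graphs are planar. So the theorem follows from
Lemma~\ref{poisson}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hitting}]
Let $p_1=(1-n^{-1/4})/n$. For every fixed $\lambda>0$ and all large $n$ we have
$p_1\geq(1-\lambda n^{-2/9})/n$. Letting $\lambda$ tend to zero in Lemma~\ref{poisson}, we see that
whp $Y(n,p_1)$ has a non-planar link graph. In that case every complex of the process with planar
link graphs is a subcomplex of $Y(n,p_1)$. By Theorem~\ref{subcritical}, whp all these complexes
embed in $\Rbb^3$. The converse is Observation~\ref{necessary}.
\end{proof}

\section{Concluding remarks}

For general complexes, the conditions in the next theorem are different from one another. Along the
process they all fail at the same moment.

\begin{thm}
Whp the process is such that the following are equivalent for every $p\in[0,1]$.
\begin{enumerate}
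\item $Y(n,p)$ embeds in $\Rbb^3$;
\item $Y(n,p)$ embeds in some 3-manifold;
\item $Y(n,p)$ has a planar rotation system;
\item all link graphs of $Y(n,p)$ are planar;
\item $Y(n,p)$ contains no cone over a subdivision of $K_{3,3}$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition 1 implies 2, and it implies 3 because a piecewise linear embedding induces compatible
embeddings of the link graphs. Each of 2 and 3 implies 4. By Theorem~\ref{hitting}, whp 4 implies 1.
Clearly 4 implies 5. With $p_1$ as above, the expected number of cones over subdivisions of $K_5$ in
$Y(n,p_1)$ is at most $n\cdot n^5(n^{3/4})^{-10}=o(1)$ by Lemma~\ref{subdiv}. So whp the first
non-planar link graph contains a subdivision of $K_{3,3}$, and then 5 implies 4.
\end{proof}

In particular, although embeddability in 3-space is NP-hard, $n$ planarity tests decide it whp for
$Y(n,p)$, whatever the value of $p$.

Theorem~\ref{multi} leaves open the limiting probability when $p$ stays bounded away from zero and
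$c$ is a constant less than one. It need not be one: the clique complex of Example~\ref{clique} then
contains a 4-simplex with probability bounded away from zero. By Lemma~\ref{sparse}, finding the
limit is a question about the clusters with $\nu\geq3$. It would also be interesting to determine
the threshold for embedding the $d$-dimensional Linial--Meshulam complex in $\Rbb^{2d-1}$ for
$d\geq3$. Is it again decided by the links of the vertices?

\end{document}
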